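# Fixed points on tame flows and the Roelcke compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any topological group. We show that every tame $G$-flow has a fixed point if and only if the largest tame factor $N(G)$ of the Roelcke compactification has one. In particular, the free joint embedding property alone gives fixed points on all tame flows of the automorphism group of a Fraïssé structure. This strengthens both main theorems of Codenotti. For Roelcke precompact $G$ we identify the universal minimal tame flow: it is isomorphic to every minimal subflow of $N(G)$, and so is metrizable when $G$ is Polish. We also show that the isometry group of the Urysohn sphere acts trivially on every tame flow. Hence not every Polish group is representable on a Banach space without $\ell^1$, which answers a question of Glasner and Megrelishvili.

## 1. Introduction

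A *$G$-flow* is a nonempty compact Hausdorff space with a continuous action of a topological group $G$. All functions are real valued, and $\|\cdot\|$ is the supremum norm.

For $r<s$, a sequence of functions $(f_i)$ is *$(r,s)$-independent* if, for all disjoint finite index sets $P,Q$, there is a point at which $f_i<r$ for $i\in P$ and $f_i>s$ for $i\in Q$. A flow $X$ is *tame* if for no $f\in C(X)$ and $r<s$ is there an infinite $(r,s)$-independent sequence of translates $f\circ g_i$. It is *null* if, for each $f$ and $r<s$, the finite sequences of this kind have bounded length [KL]. We write $M_t(G)$ for the universal minimal tame flow.

For $f\in C(X)$ and $x\in X$ put $f_x(g)=f(gx)$. We use three closed algebras of functions on $G$.

- $\mathrm{Tame}(G)$ consists of the functions $f_x$ coming from tame flows.
- $\mathrm{UC}(G)$ consists of the bounded functions that are both left and right uniformly continuous. Its spectrum is the *Roelcke compactification* $R(G)$.
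- $\mathcal N(G)=\mathrm{Tame}(G)\cap \mathrm{UC}(G)$. Its spectrum $N(G)$ is the largest tame factor of $R(G)$.

In general $\mathcal N(G)\neq\mathrm{Tame}(G)$; see [Ib].

The group $G$ is *Roelcke precompact* if for every identity neighbourhood $V$ there is a finite set $Q$ with $G=VQV$. The Polish such groups are the automorphism groups of $\aleph_0$-categorical metric structures [BT]. For them, $\mathcal N(G)$ consists of the functions given by real-valued NIP formulas [Ib], so $N(G)$ is a space of NIP types.

### Previous results

Let $M$ be a relational Fraïssé structure and $G=\mathrm{Aut}(M)$. Codenotti [C] proved the following.

1. If $\mathrm{Age}(M)$ has the free joint embedding property, that is, it is closed under disjoint unions with no new relations, then every *null* $G$-flow has a fixed point.
2. If $M$ also has the Henson and Hrushovski extension properties, then every *tame* $G$-flow has a fixed point. He deduces the same conclusion for free amalgamation classes.

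The case $G=S_\infty$ is due to Glasner and Megrelishvili [GM3].

Nguyen Van Thé [N] characterized combinatorially when $R(\mathrm{Aut}(M))$ has a fixed point, and used this to obtain fixed points on equicontinuous flows. Krupiński, Lee and Moconja [KLM] recently showed that the definable and externally definable Ramsey properties, which are fixed point properties of type spaces, agree for NIP theories.

Glasner [Gl] proved a structure theorem for metrizable minimal tame flows. In particular, such a flow is almost automorphic if it has an invariant measure. Basso and Zucker [BZ] extended part of that theorem to nonmetrizable flows.

For Roelcke precompact Polish groups, Ibarlucía [Ib] showed that tame functions *in $\mathrm{UC}(G)$* are null, and computed $\mathcal N(G)$ in several cases.

### New results

The first theorem is an exact criterion, with no hypothesis on the group and no metrizability assumption on the flows.

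**Theorem A.** *Let $G$ be a topological group.*

1. *Every tame $G$-flow has a fixed point if and only if $N(G)$ has a fixed point. In particular, a fixed point in $R(G)$ suffices.*
2. *$G$ acts trivially on every tame flow if and only if $N(G)$ is a single point.*

For a permutation group $G$ on a set $M$, let $G_{(A)}$ be the pointwise stabilizer of $A$. The following condition is essentially the one considered in [N].

> $(*)$ For all finite $A,B\subseteq M$ there is $g\in G$ such that any two tuples from $gB$ in the same $G$-orbit are in the same $G_{(A)}$-orbit.

**Corollary B.** *If a permutation group $G$, with the topology of pointwise convergence, satisfies $(*)$, then every tame $G$-flow has a fixed point. This applies to $\mathrm{Aut}(M)$ for every Fraïssé structure $M$ with the free joint embedding property.*

Thus the stronger conclusion of [C] holds under its weaker hypothesis. For example, the generic poset has free joint embedding but not the Hrushovski property. Condition $(*)$ also covers the generic tournament, the rational Urysohn space and Hall's universal locally finite group.

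Glasner and Megrelishvili asked whether every Polish group embeds in the linear isometry group, with the strong operator topology, of a Banach space not containing $\ell^1$ (see [GM2]). The answer is negative.

**Corollary C.** *The isometry group $\mathrm{Iso}(\mathbb U_1)$ of the Urysohn sphere acts trivially on every tame flow. Every strongly continuous isometric representation of it on a Banach space not containing $\ell^1$ is trivial.*

For Roelcke precompact groups we determine $M_t(G)$ whether or not it is a point.

**Theorem D.** *Let $G$ be a Roelcke precompact topological group.*

1. *Every tame $G$-flow is null.*
2. *$\mathrm{Tame}(G)$ is the uniform closure of the functions $g\mapsto\psi(gz)$, where $\psi\in C(N(G))$ and $z\in N(G)$.*
3. *Every minimal subflow of $N(G)$ is isomorphic to $M_t(G)$. If $G$ is metrizable, then $M_t(G)$, and hence every minimal tame $G$-flow, is metrizable.*
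4. *The automorphism group $K$ of the flow $M_t(G)$ is compact in the topology of uniform convergence, and $M_t(G)/K$ is strongly proximal.*

Melleray, Nguyen Van Thé and Tsankov [MNT] asked whether every Roelcke precompact Polish group has a metrizable universal minimal flow. Evans, Hubička and Nešetřil [EHN] showed that this is false. Part 3 shows that it is true for tame flows.

Roelcke precompactness cannot be dropped. The group $\mathbb Z$ has tame flows that are not null [KL], and its Bohr compactification is a nonmetrizable minimal tame flow.

### Sources of ideas

Lemma 3.1 is a version of Bourgain's theorem on small convex combinations of slices (see [GGMS]); we include a direct proof. Our smooth averages, and Proposition 5.4, are modelled on Keisler's smooth measures and smooth extensions [Ke]. The combination of separation and sampling in Proposition 5.4 adapts the sample compression argument of Moran and Yehudayoff [MY]. See [BKS] for a related use of that argument in model theory.

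## 2. Standard facts

We use the following facts from [KL, GM1, GM2] and from Ellis theory [Au].

Tame flows are closed under products, subflows and factors. The spectrum $S$ of $\mathrm{Tame}(G)$ is a tame flow in which the image of $G$ is dense. We use the same letter for an element of $G$ and its image in $S$, and for a tame function and its extension to $S$.

For a tame flow $X$ and $x\in X$, the orbit map $g\mapsto gx$ extends to a continuous $G$-map $S\to X$, written $p\mapsto px$. Thus $f_x(p)=f(px)$. Taking $X=S$ makes $S$ a semigroup, and $(pq)x=p(qx)$. The map $x\mapsto px$ need not be continuous.

The inclusion $\mathcal N(G)\subseteq\mathrm{Tame}(G)$ gives a factor map $\pi:S\to N(G)$. We have $\pi(p)=\pi(q)$ exactly when $\varphi(p)=\varphi(q)$ for all $\varphi\in\mathcal N(G)$.

Every minimal subflow $I\subseteq S$ is a minimal left ideal and is isomorphic to $M_t(G)$. It contains an idempotent $u$, and:

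- $qu=q$ for all $q\in I$;
- $uI$ is a group with identity $u$;
- the automorphisms of the flow $I$ are exactly the maps $\rho_z:q\mapsto qz$ with $z\in I$.

In particular, automorphisms of $I$ commute with left multiplication by elements of $S$.

*Weights* are finitely many nonnegative numbers with sum $1$. We write $\operatorname{osc}(f,U)$ for the diameter of $f(U)$.

## 3. Smooth averages

In this section $G$ is arbitrary, $X$ is a tame flow and $f\in C(X)$.

**Lemma 3.1.** *For every nonempty open $O\subseteq X$ and $\varepsilon>0$, there are nonempty open sets $U_1,\dots,U_k\subseteq O$ and weights $c_i$ such that*
$$\sum_i c_i\operatorname{osc}(f\circ g,U_i)\le\varepsilon\qquad\text{for all }g\in G.$$

*Proof.* We may assume $0\le f\le1$. All open sets in this proof are nonempty subsets of $O$. Define $o_U\in\ell^\infty(G)$ by $o_U(g)=\operatorname{osc}(f\circ g,U)$.

Suppose the lemma fails. Then the convex hull of the functions $o_U$ is disjoint from the open convex set $\{a\in\ell^\infty(G):\sup a<\varepsilon\}$. The Hahn–Banach theorem gives a nonzero functional $m$ whose values on the second set are at most its values on the first. The second set contains all nonpositive functions, so $m$ is positive. Normalize it so that $m(1)=1$. Then $m(o_U)\ge\varepsilon$ for all $U$. We also regard $m$ as a finitely additive probability measure on all subsets of $G$.

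Choose a finite set $P$ of pairs $r<s$ such that, whenever $a,b\in[0,1]$ and $b-a>\varepsilon/2$, some pair in $P$ satisfies $a<r<s<b$. Let
$$A^{r,s}_U=\{g\in G: f\circ g\text{ takes both a value}<r\text{ and a value}>s\text{ on }U\}.$$
These sets decrease when $U$ decreases. Since $o_U\le\varepsilon/2+\sum_P 1_{A_U^{r,s}}$, we have
$$\sum_{(r,s)\in P}m(A_U^{r,s})\ge\varepsilon/2\qquad\text{for every }U.$$
Hence there are $(r,s)\in P$ and $U_0$ with $\inf_{U\subseteq U_0}m(A^{r,s}_U)>0$. Otherwise, shrinking once for each pair would make every summand less than $\varepsilon/(2|P|)$. Fix this pair and omit it from the notation.

Call a tuple $(U_1,\dots,U_n)$ of open sets *large* if
$$\eta=\inf\Big\{m\Big(\bigcap_i A_{U_i'}\Big):U_i'\subseteq U_i\text{ open}\Big\}>0.$$
The tuple $(U_0)$ is large. Given a large tuple, choose $U_i'\subseteq U_i$ such that $B=\bigcap_iA_{U_i'}$ has $m(B)<3\eta/2$. Since $m(B)\geq\eta$, we can pick $g\in B$. The open sets
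$$U_i^0=U_i'\cap\{f\circ g<r\},\qquad U_i^1=U_i'\cap\{f\circ g>s\}$$
are nonempty.

These $2n$ sets again form a large tuple. Indeed, take open sets $W_i^j\subseteq U_i^j$ and put $B^j=\bigcap_iA_{W_i^j}$ for $j=0,1$. Both $B^0$ and $B^1$ lie in $B$ and have measure at least $\eta$. So $m(B^0\cap B^1)\ge\eta/2$.

Iterate this doubling, starting from $(U_0)$. The elements $g_1,g_2,\dots$ chosen along the way make $(f\circ g_n)$ an infinite $(r,s)$-independent sequence. This contradicts tameness. ∎

**Definition.** A function $\varphi\in\ell^\infty(G)$ is a *smooth average of $f$ over* the open set $O$ if, for every $\varepsilon>0$, there are nonempty open sets $U_1,\dots,U_k\subseteq O$ and weights $c_i$ such that
$$\Big\|\varphi-\sum_i c_if_{y_i}\Big\|\le\varepsilon\qquad\text{for all choices of }y_i\in U_i.\tag{1}$$
If $O$ is not mentioned, then $O=X$.

Write $\varphi^t(g)=\varphi(gt)$. Smooth averages of $f$ are closed under convex combinations. They are also closed under $\varphi\mapsto\varphi^t$, as one sees by replacing $U_i$ with $tU_i$.

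**Lemma 3.2.** *Over every nonempty open $O\subseteq X$ there is a smooth average of $f$. Every such average $\varphi$ belongs to $\mathcal N(G)$. For $p\in S$, the number $\varphi(p)$ lies in the closed convex hull of $\{f(py):y\in O\}$.*

*Proof.* Start with the single set $O$, of weight $1$. At stage $n\geq1$, apply Lemma 3.1 with $\varepsilon=2^{-n}$ inside each set of the previous stage, and multiply the weights. This gives sets $U_i^n$ and weights $c_i^n$. Put
$$C_n=\overline{\operatorname{conv}}\Big\{\sum_i c_i^nf_{y_i}:y_i\in U_i^n\Big\}\subseteq\ell^\infty(G).$$
The diameter of $C_n$ is at most $2^{-n}$. Since $C_n$ is the closure of $\sum_i c_i^n\operatorname{conv}\{f_y:y\in U_i^n\}$, we also have $C_{n+1}\subseteq C_n$. The unique point of $\bigcap_nC_n$ is a smooth average over $O$.

Now let $\varphi$ be any smooth average over $O$. By (1) it lies in the closed algebra $\mathrm{Tame}(G)$. In particular, $\sup_g|\varphi(vg)-\varphi(g)|\to0$ as $v\to1$.

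For uniform continuity on the other side, fix points $y_i\in U_i$ in (1). The set $W=\{w:wy_i\in U_i\text{ for all }i\}$ is an identity neighbourhood. For $w\in W$, both $\varphi^w$ and $\varphi$ are within $\varepsilon$ of $\sum_ic_if_{wy_i}$. So $\|\varphi^w-\varphi\|\le2\varepsilon$. Therefore $\varphi\in\mathrm{UC}(G)$.

The last assertion follows because (1) extends from $G$ to $S$ by continuity. ∎

**Lemma 3.3.** *If $p,q\in S$ satisfy $\pi(p)=\pi(q)$ and $\varepsilon>0$, then the set*
$$\{y\in X:|f(py)-f(qy)|\le\varepsilon\}$$
*contains a dense open set.*

*Proof.* Let $O$ be nonempty and open. Take $U_i,c_i$ from Lemma 3.1 for $\varepsilon/2$. For fixed $y_i,y_i'\in U_i$, the inequality
$$\sum_ic_i|f(gy_i)-f(gy_i')|\le\varepsilon/2$$
passes by continuity from $g\in G$ to $p$. Taking the supremum over the $y_i,y_i'$ shows that $y\mapsto f(py)$ has oscillation at most $\varepsilon/2$ on some $U_i$.

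Repeat this inside $U_i$ for $q$. We obtain a nonempty open $U\subseteq O$ on which both $y\mapsto f(py)$ and $y\mapsto f(qy)$ have oscillation at most $\varepsilon/2$.

Let $\varphi$ be a smooth average of $f$ over $U$. By Lemma 3.2, for every $y\in U$,
$$|f(py)-\varphi(p)|\le\varepsilon/2,\qquad \varphi(p)=\varphi(q),\qquad |\varphi(q)-f(qy)|\le\varepsilon/2.$$
So $U$ lies in the given set. ∎

## 4. The fixed point theorem

**Proof of Theorem A.** The flow $N(G)$ is tame and has a dense orbit. This gives both "only if" directions.

Suppose $z\in N(G)$ is fixed, and choose $p\in S$ with $\pi(p)=z$. Then $\pi(hp)=\pi(p)$ for all $h\in G$. Let $X$ be tame, and take $f_1,\dots,f_n\in C(X)$, $h_1,\dots,h_n\in G$ and $\varepsilon>0$. A finite intersection of dense open sets is nonempty, so Lemma 3.3 gives $y\in X$ with
$$|f_i(h_ipy)-f_i(py)|\le\varepsilon\qquad(i\le n).$$
Thus the closed sets $\{x:|f(hx)-f(x)|\le\varepsilon\}$, as $f,h,\varepsilon$ vary, have the finite intersection property. A point of their intersection is fixed. Since $N(G)$ is a factor of $R(G)$, part 1 follows.

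If $N(G)$ is a point, then $\pi(g)=\pi(1)$ for every $g\in G$. By Lemma 3.3, the continuous function $|f\circ g-f|$ is at most $\varepsilon$ on a dense set, for every $f\in C(X)$ and $\varepsilon>0$. Hence $g$ acts trivially on $X$. ∎

**Proof of Corollary B.** We show that $R(G)$ has a fixed point, as in [N]. Take $\varphi_1,\dots,\varphi_n\in\mathrm{UC}(G)$, a finite set $F\subseteq G$ containing $1$, and $\varepsilon>0$. Choose a finite $A\subseteq M$ such that, with $V=G_{(A)}$,
$$|\varphi_i(vgw)-\varphi_i(g)|\le\varepsilon\qquad(i\leq n,\ g\in G,\ v,w\in V).$$
Let $\bar a$ enumerate $A$, and put $B=\bigcup_{h\in F}h^{-1}A$. Write the element supplied by $(*)$ as $g^{-1}$.

For each $h\in F$ there is $w\in V$ with $g^{-1}h^{-1}\bar a=wg^{-1}\bar a$. Then $hgwg^{-1}\in V$, so $hg\in VgV$. Therefore $|\varphi_i(hg)-\varphi_i(g)|\le\varepsilon$ for all $i$ and all $h\in F$. By compactness $R(G)$ has a fixed point, and Theorem A applies.

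Now let $M$ be a Fraïssé structure with free joint embedding, and let $A,B\subseteq M$ be finite. By the extension property and ultrahomogeneity, some $gB$ is disjoint from $A$ and has no relations with it. Any partial isomorphism of $gB$, together with the identity on $A$, is then a partial isomorphism of $M$. It extends to an automorphism, which proves $(*)$. ∎

The same argument proves $(*)$ for the other examples in the introduction.

- For tournaments, direct all arcs from $A$ to $gB$.
- For rational metric spaces, make all distances between $A$ and $gB$ equal to one large constant.
- For Hall's group, let $\langle A\rangle$ and $\langle gB\rangle$ generate their direct product.

**Proof of Corollary C.** Ibarlucía [Ib] proved that every function in $\mathrm{Tame}(G)\cap\mathrm{UC}(G)$ is constant when $G=\mathrm{Iso}(\mathbb U_1)$. Theorem A(2) gives the first assertion.

For a strongly continuous isometric representation on a Banach space not containing $\ell^1$, the dual unit ball with its weak\* topology is a tame flow [GM1]. So the dual action is trivial, and hence so is the representation. ∎

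Consequently, a universal Polish group, such as the homeomorphism group of the Hilbert cube [U], has no faithful representation of this kind.

## 5. Tame functions on Roelcke precompact groups

From now on $G$ is Roelcke precompact. The first lemma is well known (compare [BT]).

**Lemma 5.1.** *For every identity neighbourhood $V$ and $n\geq 1$, there is a finite set $T\subseteq G^n$ such that every element of $G^n$ has the form $(v_jt_jg)_{j\le n}$, with $v_j\in V$, $(t_j)\in T$ and $g\in G$. The same holds, with another finite set, for the form $(gt_jv_j)_{j\le n}$.*

*Proof.* The second assertion follows from the first by inversion. For $n=1$ take $T=\{1\}$.

For the inductive step, choose an identity neighbourhood $V'$ with $V'V'\subseteq V$, and let $T$ work for $V'$ and $n$. Choose a symmetric identity neighbourhood $W\subseteq V$ with $tWt^{-1}\subseteq V'$ for every entry $t$ of a tuple in $T$. Write $G=WQW$ with $Q$ finite.

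Given $h_1,\dots,h_{n+1}$, write $h_j=v_jt_jg$ for $j\le n$, with $v_j\in V'$. Then write $h_{n+1}g^{-1}=wt_{n+1}w'$, with $w,w'\in W$ and $t_{n+1}\in Q$. For $g'=w'g$ we have
$$h_{n+1}=wt_{n+1}g',\qquad h_j=v_j(t_jw'^{-1}t_j^{-1})\,t_jg'\quad(j\le n).$$
So $T\times Q$ works. ∎

**Proposition 5.2.** *Every tame $G$-flow is null.*

*Proof.* Let $X$ be a flow that is not null. Choose $f\in C(X)$, $r<s$, and for every $n$ a tuple $\bar a^n\in G^n$ such that $(f\circ a^n_j)_{j\le n}$ is $(r,s)$-independent. Put $\delta=(s-r)/3$.

The pseudometric $d(a,b)=\|f\circ a-f\circ b\|$ on $G$ is right invariant, and $d(v,1)\to0$ as $v\to1$. By Lemma 5.1, the pseudometric
$$D_m(\bar a,\bar b)=\inf_{g\in G}\max_{j\le m}d(a_jg,b_j)$$
on $G^m$ is totally bounded. So there are infinite sets of integers $J_1\supseteq J_2\supseteq\cdots$, with $\min J_m\ge m$, such that the initial $m$-segments of the tuples $\bar a^n$, $n\in J_m$, have pairwise $D_m$-distance less than $\delta2^{-m}$. Let $\bar b^m$ be one of these segments.

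Right translation of a tuple preserves independence. Translating $\bar b^2,\bar b^3,\dots$ successively, we may therefore assume
$$d(b_j^{m+1},b_j^m)<\delta2^{-m}\qquad(1\leq j\le m).$$
Then $d(b_j^j,b_j^m)<\delta$ for all $m\ge j$. Hence the infinite sequence $(f\circ b_j^j)_j$ is $(r+\delta,s-\delta)$-independent, and $X$ is not tame. ∎

We need the following consequence of the theorem of Alon, Ben-David, Cesa-Bianchi and Haussler.

**Fact 5.3** ([ABCH]). *Let $\Phi:A\times B\to[0,1]$. Suppose that, for all $r<s$, the $(r,s)$-independent sequences of rows $\Phi(a,\cdot)$ have bounded length. Then for every $\varepsilon>0$ there is $n$ such that every convex combination of rows is uniformly within $\varepsilon$ of the mean of $n$ rows, with repetitions allowed. The same holds for columns.*

Indeed, the hypothesis says that the class of columns has finite $V_\gamma$-dimension for every $\gamma>0$. By [ABCH] it is a uniform Glivenko–Cantelli class. Applying this to finitely supported measures on $A$ gives the assertion for rows. The hypothesis is symmetric in rows and columns, because $2^n$ independent columns, indexed by the subsets of $\{1,\dots,n\}$, yield $n$ independent rows.

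The next proposition is the main step.

**Proposition 5.4.** *Let $X$ be tame, $f\in C(X)$, $x\in X$ and $\varepsilon>0$. There are a smooth average $\psi$ of $f$ and $p\in S$ such that*
$$|f(qx)-\psi(qp)|\le\varepsilon\qquad\text{for all }q\in S.$$

*Proof.* We may assume $0\le f\le1$. It suffices to obtain the bound $9\varepsilon$.

**Step 1: choosing finitely many smooth averages.** By Proposition 5.2, Fact 5.3 applies to $(h,y)\mapsto f(hy)$. Choose $n$ such that every convex combination of the functions $f\circ h$ is within $\varepsilon$ of a mean of $n$ of them. Choose an identity neighbourhood $V$ with $\|f\circ v-f\|\le\varepsilon$ for $v\in V$. Let $T\subseteq G^{2n}$ be given by the first part of Lemma 5.1.

Take a finite cover $\mathcal O$ of $X$ by nonempty open sets such that $\operatorname{osc}(f\circ t,O)\le\varepsilon$ for every $O\in\mathcal O$ and every entry $t$ of a tuple in $T$. For each $O\in\mathcal O$ fix a smooth average $\varphi_O$ of $f$ over $O$. Note that $0\le\varphi_O\le1$. Put
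$$C=\operatorname{conv}\{\varphi_O^g:O\in\mathcal O,\ g\in G\}.$$

**Step 2: approximation on finite sets.** We claim that for every nonempty finite $F\subseteq G$ there is $\theta\in C$ with $|\theta-f_x|\le6\varepsilon$ on $F$.

Otherwise, separation in $\mathbb R^F$ gives numbers $\lambda_h$ with $\sum_{h\in F}|\lambda_h|=1$ and
$$\sum_{h\in F}\lambda_h\big(f(hx)-\theta(h)\big)\ge6\varepsilon\qquad\text{for all }\theta\in C.\tag{2}$$
Let $L=\sum_h\lambda_h\,f\circ h\in C(X)$. Treating the positive and negative coefficients separately, the choice of $n$ gives $h_1,\dots,h_{2n}\in G$ and numbers $b_j$ with
$$\sum_j|b_j|=1,\qquad\Big\|L-\sum_jb_j\,f\circ h_j\Big\|\le\varepsilon.$$
Write $h_j=v_jt_jg^{-1}$, with $v_j\in V$ and $(t_j)\in T$. Then $L\circ g$ is within $2\varepsilon$ of $\sum_jb_j\,f\circ t_j$. So it has oscillation at most $5\varepsilon$ on every member of $\mathcal O$.

Choose $O\in\mathcal O$ containing $g^{-1}x$. Then $|L(gy)-L(x)|\le5\varepsilon$ for all $y\in O$. Since $\varphi_O$ lies in the closed convex hull of $\{f_y:y\in O\}$, it follows that
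$$\Big|\sum_{h\in F}\lambda_h\varphi_O(hg)-L(x)\Big|\le5\varepsilon.$$
This contradicts (2) for $\theta=\varphi_O^g$.

**Step 3: reduction to a finite list.** We claim that there is a finite set $\Psi$ of smooth averages of $f$ such that every $\theta\in C$ is within $3\varepsilon$ of some $\psi^g$, with $\psi\in\Psi$ and $g\in G$.

Each $\varphi_O$ extends continuously to $S$, which is null by Proposition 5.2. So Fact 5.3 applies to $(h,g)\mapsto\varphi_O(hg)$, whose columns are the functions $\varphi_O^g$. Let $k$ be a common multiple of the resulting sample sizes. Every $\theta\in C$ is within $\varepsilon$ of a function
$$\sum_{O\in\mathcal O}\frac{c_O}{k}\sum_{i=1}^k\varphi_O^{\,g_{O,i}},$$
where the $c_O$ are weights. At a further cost of $\varepsilon$, we may take $(c_O)$ from a fixed finite set of weight vectors.

By Lemma 3.2 there is an identity neighbourhood $W$ with $\|\varphi_O^w-\varphi_O\|\le\varepsilon$ for all $O\in\mathcal O$ and $w\in W$. By the second part of Lemma 5.1 we can write
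$$g_{O,i}=g\,t_{O,i}\,w_{O,i},$$
where $w_{O,i}\in W$ and the tuple $(t_{O,i})$ comes from a fixed finite set. Dropping the $w_{O,i}$ costs at most $\varepsilon$. Thus $\|\theta-\psi^g\|\le3\varepsilon$, where
$$\psi=\sum_{O\in\mathcal O}\frac{c_O}{k}\sum_{i=1}^k\varphi_O^{\,t_{O,i}}.$$
This is a smooth average of $f$, and it has only finitely many possible values.

**Step 4: compactness.** By Steps 2 and 3, for every finite $F\subseteq G$ there are $\psi\in\Psi$ and $g\in G$ with
$$|f(hx)-\psi(hg)|\le9\varepsilon\qquad(h\in F).$$
A single $\psi\in\Psi$ works for every $F$, with $g$ depending on $F$. Otherwise each $\psi$ fails on some finite set, and all of them fail on the union of these sets.

For this $\psi$, the closed sets $\{p\in S:|f(hx)-\psi(hp)|\le9\varepsilon\}$, $h\in G$, have the finite intersection property. Let $p$ lie in all of them. Both $q\mapsto f(qx)$ and $q\mapsto\psi(qp)$ are continuous, so the inequality extends from $h\in G$ to all $q\in S$. ∎

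**Proof of Theorem D(1) and D(2).** Part 1 is Proposition 5.2. In Proposition 5.4 we have $\psi\in\mathcal N(G)=C(N(G))$, and $\psi(gp)=\psi(g\pi(p))$. So every tame function is a uniform limit of functions of the required form. Conversely, those functions are tame because $N(G)$ is a tame flow. ∎

## 6. The universal minimal tame flow

Fix a minimal subflow $I\subseteq S$ and an idempotent $u\in I$. Let $K=\{\rho_z:z\in I\}$ be the automorphism group of $I$.

**Lemma 6.1.** *For every nonempty open $U\subseteq I$ there is a finite set $E\subseteq I$ with the following property: for every $a\in S$ there is $y\in U$ with $uay\in E$.*

*Proof.* Let $D\subseteq I$ be a minimal nonempty closed $K$-invariant set. Every translate $gD$ is another such set. As $I$ is a minimal $G$-flow, we may therefore assume that $D$ meets $U$.

Every $K$-orbit in $D$ is dense in $D$, and so meets $U$. By compactness there are $\alpha_1,\dots,\alpha_m\in K$ with $D\subseteq\bigcup_j\alpha_j^{-1}(U)$. Put $E=\{\alpha_1(u),\dots,\alpha_m(u)\}$.

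Given $a\in S$, choose $d\in D$, and let $b$ be the inverse of $uad$ in the group $uI$. Then $db=\rho_b(d)\in D$, so $y=\alpha_j(db)$ lies in $U$ for some $j$. Finally,
$$uay=\alpha_j(uadb)=\alpha_j(u)\in E.\qquad∎$$

**Proposition 6.2.** *For every $f\in C(I)$, the set $\{f\circ\alpha:\alpha\in K\}$ is totally bounded in $C(I)$.*

*Proof.* Fix $\varepsilon>0$. Apply Proposition 5.4 with $X=I$ and $x=u$, and then apply (1) to the resulting smooth average. We obtain $p\in S$, nonempty open sets $U_1,\dots,U_k\subseteq I$ and weights $c_i$ such that
$$\Big|f(qu)-\sum_ic_if(qpy_i)\Big|\le2\varepsilon\qquad\text{for all }q\in S\text{ and all }y_i\in U_i.\tag{3}$$
Let $E_i$ be the finite set given by Lemma 6.1 for $U_i$.

Let $z\in I$. Choose $y_i\in U_i$ such that $e_i=uzpy_i$ lies in $E_i$. For every $q\in I$ we have
$$qzu=qz,\qquad qzpy_i=quzpy_i=qe_i.$$
Substituting $qz$ for $q$ in (3) therefore gives
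$$\Big\|f\circ\rho_z-\sum_ic_i\,f\circ\rho_{e_i}\Big\|\le2\varepsilon.$$
As $z$ varies, the sum takes only finitely many values. ∎

**Proof of Theorem D(3).** We first show that $\pi$ is injective on $I$. Suppose that $p,q\in I$ and $\pi(p)=\pi(q)$. Let $f\in C(I)$ and $\varepsilon>0$.

By Proposition 6.2, the set $\{f\circ\alpha:\alpha\in K\}$ has a finite $\varepsilon$-net $f_1,\dots,f_m$. By Lemma 3.3 there is $y\in I$ with $|f_j(py)-f_j(qy)|\le\varepsilon$ for all $j$. Hence
$$|f(\alpha(py))-f(\alpha(qy))|\le3\varepsilon\qquad\text{for every }\alpha\in K.$$
Taking $\alpha=\rho_y^{-1}$ gives $|f(p)-f(q)|\le3\varepsilon$. Since $f$ and $\varepsilon$ were arbitrary, $p=q$.

Now let $Y$ be any minimal subflow of $N(G)$. Choose the minimal subflow $I$ inside $\pi^{-1}(Y)$. Then $\pi|_I$ is a continuous equivariant bijection onto $Y$. Thus $Y\cong I\cong M_t(G)$.

If $G$ is metrizable, its Roelcke uniformity has a countable base and is totally bounded. Its completion $R(G)$ is then compact metrizable. Hence $N(G)$, its subflows and their factors are all metrizable. ∎

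**Proof of Theorem D(4).** By Proposition 6.2, $K$ is an equicontinuous group of homeomorphisms of $I$. By the Arzelà–Ascoli theorem, its uniform closure is a compact group of homeomorphisms. Every element of the closure commutes with $G$, so the closure is $K$ itself.

Thus $Y=I/K$ is a compact Hausdorff factor of $I$. It is tame, and hence null. Since $uq=\rho_q(u)$ for $q\in I$, the element $u$ maps all of $Y$ to a single point $y_0$.

Let $(g_\beta)$ be a net in $G$ converging to $u$. We show that $g_\beta\mu\to\delta_{y_0}$ for every Radon probability measure $\mu$ on $Y$, which gives strong proximality. (Compare [Z] for definable groups in NIP theories.)

Fix a continuous $f:Y\to[0,1]$ and $\varepsilon>0$. Take $n$ from Fact 5.3 for the columns of $(g,y)\mapsto f(gy)$. Consider the probability measures $\mu$ for which there are $y_1,\dots,y_n\in Y$ with
$$\Big|\int f(gy)\,d\mu(y)-\frac1n\sum_{i=1}^nf(gy_i)\Big|\le\varepsilon\qquad\text{for all }g\in G.$$
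They form a weak\* closed set, by compactness of $Y^n$. This set contains all finitely supported probability measures, so it contains every $\mu$. Since $g_\beta y_i\to y_0$ for each $i$, we get
$$\limsup_\beta\Big|\int f(g_\beta y)\,d\mu(y)-f(y_0)\Big|\le\varepsilon.$$
As $f$ and $\varepsilon$ were arbitrary, $g_\beta\mu\to\delta_{y_0}$. ∎

## 7. Two further consequences

The first shows that $(*)$ is the exact hypothesis for $\omega$-categorical NIP structures.

**Corollary 7.1.** *Let $M$ be a countable $\omega$-categorical NIP structure and $G=\mathrm{Aut}(M)$. Every minimal subflow of $R(G)$ is isomorphic to $M_t(G)$. Moreover, every tame $G$-flow has a fixed point if and only if $(*)$ holds.*

*Proof.* By the correspondence between tame functions and NIP formulas [Ib], the type spaces over $M$ are tame flows and $N(G)=R(G)$. The first assertion is therefore Theorem D(3). Sufficiency of $(*)$ is Corollary B.

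For necessity, let $A,B\subseteq M$ be finite, and let $\bar a$ enumerate $A$. The tame flow of types over $M$ extending $\operatorname{tp}(\bar a)$ has a fixed point. By $\omega$-categoricity, the restriction of this type to $B$ is realized by $g^{-1}\bar a$ for some $g\in G$. By invariance, tuples from $B$ in the same $G$-orbit have the same type over $g^{-1}A$. Applying $g$ gives $(*)$. ∎

The second describes all tame functions for two familiar groups. Here $\mathrm{WAP}(G)$ is the algebra of weakly almost periodic functions.

**Corollary 7.2.** *If $G$ is the automorphism group of the random graph, or the homeomorphism group of the Cantor set, then $\mathrm{Tame}(G)=\mathrm{WAP}(G)$.*

*Proof.* Both groups are Roelcke precompact and satisfy $\mathcal N(G)=\mathrm{WAP}(G)$ by [Ib]. For $\psi\in\mathrm{WAP}(G)$ and $z\in N(G)$, the function $g\mapsto\psi(gz)$ is a pointwise limit of right translates of $\psi$. These translates form a relatively weakly compact subset of $\mathrm{WAP}(G)$, so the limit belongs to $\mathrm{WAP}(G)$. Now apply Theorem D(2). ∎
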